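\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{\bf Long-time behavior of many competing species\\ invading a periodic habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

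\begin{document}

\maketitle

\begin{abstract}
Any number of Lotka--Volterra competitors are released in an empty periodic habitat of any dimension. When the competition between species is weak enough, we show that each species has an asymptotic spreading set, we characterize these sets, and we prove convergence to equilibrium between the fronts. On the line and in homogeneous media, the speeds are given by a finite explicit recursion. The recursion also holds without any smallness assumption if the diffusivities are equal and each species presses equally on all its competitors.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

We consider the competition-diffusion system
\begin{equation}\label{PDE}
\partial_t u_i=d_i\Delta u_i+u_i\Big(r_i(x)-\sum_{j=1}^m a_{ij}(x)u_j\Big),\qquad t>0,\ x\in\R^N,\ i=1,\dots,m,
\end{equation}
whose coefficients are positive and periodic. Here $u_i$ is the density of species $i$, $d_i$ is its diffusivity and $r_i$ its growth rate, while $a_{ij}$ measures the pressure that species $j$ exerts on it. All the species initially occupy a bounded region.

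How fast does each species advance, and which community is found between two successive fronts? The question goes back to Shigesada and Kawasaki \cite{SK}, who had in mind the return of trees to North America after the last ice age. It has been answered for two species in a homogeneous medium. Three obstacles stand in the way of a general answer.
\begin{itemize}
\item For $m\ge3$ there is no comparison principle, because a species helps the competitors of its competitors.
\item The speed of a species is not determined by the community that it invades. It may be pulled by its own exponentially small tail, which lies ahead of the faster fronts.
\item In a periodic medium, the fastest species depends on the direction. The species therefore cannot be treated one after the other.
\end{itemize}
We answer the question for every $m$ and $N$ and for periodic coefficients, \emph{provided the interspecific coefficients are small enough}. We also answer it, on the line or in homogeneous media, for a family of systems in which they may be arbitrarily close to the intraspecific ones.

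Our method comes from the work of Ducasse and Laborde \cite{DL} on the SIRS model. They freeze one unknown, apply the scalar comparison principle to the other, and exchange the roles. Upper bounds produce lower bounds and conversely, and the two meet because the underlying order-reversing map is a contraction. We run this argument on the densities, as they do, and then on the \emph{spreading sets}.

\subsection{Related results}

\subsubsection{Reaction-diffusion equations}

Fix $\delta\in(0,1)$ and write $C^\delta_{per}$ for the $\Z^N$-periodic, $\delta$-H\"older functions. Given $d>0$, $g\in C^\delta_{per}$ and $\rho\in\R^N$, let $H(\rho)=H[d,g](\rho)$ be the only real number for which
\begin{equation}\label{eigen}
d\Delta\psi-2d\rho\cdot\nabla\psi+(d|\rho|^2+g)\psi=H(\rho)\psi
\end{equation}
has a positive periodic solution $\psi=\psi_\rho$. Then $e^{H(\rho)t-\rho\cdot x}\psi_\rho$ solves $\partial_tv=d\Delta v+gv$. The case of one species is classical \cite{FG,BHN}; see \cite{GHR} for recent work on general scalar reactions.

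\begin{theorem}[Freidlin--G\"artner]
Let $m=1$ and $H=H[d_1,r_1]$. A non-negative, non-zero solution of \eqref{PDE} with compactly supported initial datum spreads in the direction $e\in\Sph$ with speed
\begin{equation}\label{FG}
\inf_{\rho\cdot e>0}\frac{H(\rho)}{\rho\cdot e}.
\end{equation}
Equivalently, it fills the set $t\{L\le0\}$ up to a distance $o(t)$, where $L(\xi)=\sup_\rho\,(\xi\cdot\rho-H(\rho))$.
\end{theorem}

\paragraph{Periodic principal eigenvalues.}
We use the following standard facts; see for instance \cite[Chapter 8]{Pinsky}. The quantity $H[d,g]$ is non-decreasing in $g$, and adding a constant to $g$ adds the same constant to $H$. In particular,
\begin{equation}\label{Hbounds}
d|\rho|^2+\min g\le H(\rho)\le d|\rho|^2+\max g.
\end{equation}
The function $H$ is even and smooth, and its Hessian is positive definite. Since the eigenvalue is simple, the derivatives of $H$ depend continuously on $d$, and on $g$ for the uniform norm. By compactness, the Hessian is thus bounded above and below when $\rho$, $d$, $1/d$ and $\|g\|_{C^\delta}$ are bounded.

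\subsubsection{Competition systems}

For two species with constant coefficients, Lin and Li \cite{LinLi} bounded the slower speed under weak competition, and Carr\`ere \cite{Carrere} treated strong competition. Girardin and Lam \cite{GL} found the speeds when one species excludes the other. They showed that the second front can be \emph{nonlocally pulled}, a mechanism discovered by Holzer and Scheel \cite{HS2}. Liu, Liu and Lam \cite{LLL1} found the speeds under weak competition, using the Hamilton--Jacobi method of Evans and Souganidis \cite{ES}.

The closest work to ours is \cite{LLL2}, on three species on the homogeneous line. It gives upper and lower estimates of the slowest speed, which coincide in some parameter ranges. Nonlocal pulling was also exhibited for two predators and a prey in \cite{DGGS}. Scalar equations whose growth rate is a given function of $x/t$ are studied in \cite{LamYu}, and \cite{Jin} reduces a prey-predator system in a shifting environment to such equations. In periodic media, the invasion of one resident by one competitor is studied in \cite{YuZhao}.

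To our knowledge, the speeds had not been determined for an arbitrary number of mutual competitors, even on the homogeneous line. In periodic media of dimension $N\ge2$, the existence of spreading sets appears to be new even for two invaders.

Some restriction on the coefficients cannot be avoided if the speeds are to be read from linearized equations. Conditions for this are given in \cite{LLW} when $m=2$, but competition fronts can also be pushed \cite{HS1}.

\subsection{Main results}

Fix $M\ge1$, and let $\mc C_M$ be the set of $f\in C^\delta_{per}$ with $f\ge1/M$ and $\|f\|_{C^\delta}\le M$. We always assume that $d_i\in[1/M,M]$ and $r_i,a_{ii}\in\mc C_M$. Each initial datum $u_i(0,\cdot)$ is continuous, non-negative, non-zero and compactly supported. We consider two regimes.
\begin{itemize}
\item[(A)] For $i\neq j$, $a_{ij}=\e b_{ij}$ with $b_{ij}\in\mc C_M$ and $0<\e\le\e_0$. The threshold $\e_0>0$ depends only on $m,N,\delta,M$.
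\item[(B)] All the $d_i$ are equal to $d$, $a_{ii}=r_i$, and $a_{ij}=\alpha_jr_i$ for $i\ne j$. The constants $\alpha_j\in(0,1)$ are arbitrary.
\end{itemize}
The factorized form in (B) is an instance of the interference competition of \cite{SKT}.

In both regimes, each $J\subset\{1,\dots,m\}$ carries exactly one periodic stationary solution $p^J$ whose components are positive for $j\in J$ and zero otherwise (Theorem \ref{th stat}). A rare species $i\notin J$ grows in this community at the rate
$$
g_i^J(x)=r_i(x)-\sum_{j\in J}a_{ij}(x)p^J_j(x).
$$
We set $H_i^J=H[d_i,g_i^J]$, with the convention $H_i^J=H_i^{J\setminus\{i\}}$ if $i\in J$, and we let $L_i$ be the Legendre transform of $H_i^\emptyset$. The invasion is governed by the following system for $w=(w_1,\dots,w_m)$, set in the space of velocities $\xi=x/t\in\R^N$:
\begin{equation}\label{HJ}
\left\{\begin{array}{l}
\min\big\{w_i,\ w_i-\xi\cdot\nabla w_i+H_i^{J(\xi)}(\nabla w_i)\big\}=0,\qquad w_i\ge L_i,\\[3pt]
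J(\xi)=\{j\ :\ w_j(\xi)=0\}.
\end{array}\right.
\end{equation}
It is understood in the viscosity sense of Definition \ref{def bracket}.

\begin{theorem}\label{main th}
Assume \textup{(A)}. Then \eqref{HJ} has a unique solution $w$. The sets $W_i=\{w_i=0\}$ have the form
$$
W_i=\{se\ :\ e\in\Sph,\ 0\le s\le c_i^\star(e)\},
$$
where $c_i^\star$ is positive and continuous. Every solution $u$ of \eqref{PDE} satisfies
\begin{equation}\label{cv log}
-\tfrac1t\log u_i(t,t\xi)\underset{t\to+\infty}{\longrightarrow}w_i(\xi)\qquad\text{locally uniformly in }\xi,
\end{equation}
and, with $\Sigma=\bigcup_i\partial W_i$,
\begin{equation}\label{cv}
\sup_{\dist(x/t,\Sigma)\ge\eta}\big|u(t,x)-p^{J(x/t)}(x)\big|\underset{t\to+\infty}{\longrightarrow}0\qquad\text{for all }\eta>0.
\end{equation}
\end{theorem}

Thus species $i$ spreads with speed exactly $c_i^\star(e)$ in the direction $e$, whatever the initial data. Call \emph{free speed} the speed \eqref{FG} that a species would have alone. Since $\e_0$ is uniform, the theorem covers free speeds that are close, equal, or ordered differently in different directions.

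In the last case, nonlocal pulling occurs however small $\e$ is. Take $m=2$, and let $e_0$ be a direction where the free speeds cross. Step 1 of Proposition \ref{prop conc} shows that both species keep their free speed at $e_0$. By continuity of $c_i^\star$, in nearby directions the second species to arrive is strictly faster than \eqref{FG} predicts for the environment left by the first.

Suppose now that $N=1$ or that the coefficients are constant. Then $H_i^J(\rho)$ depends only on $\lambda=|\rho|$, and we write it $H_i^J(\lambda)$. Start from $J_0=\emptyset$ and $\lambda_i^0=+\infty$. As long as $J_k\ne\{1,\dots,m\}$, define for $i\notin J_k$
\begin{equation}\label{rec1}
F_i^k(s)=\sup_{0\le\lambda\le\lambda_i^k}\big(\lambda s-H_i^{J_k}(\lambda)\big),\qquad
\sigma_i^k=\inf_{0<\lambda\le\lambda_i^k}\frac{H_i^{J_k}(\lambda)}{\lambda},
\end{equation}
and then
\begin{equation}\label{rec2}
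s_{k+1}=\max_{i\notin J_k}\sigma_i^k,\qquad J_{k+1}=J_k\cup\{i\notin J_k\ :\ \sigma_i^k=s_{k+1}\}.
\end{equation}
For $i\notin J_{k+1}$, let $\lambda_i^{k+1}$ be the smallest positive root of
\begin{equation}\label{rec3}
\lambda s_{k+1}-H_i^{J_{k+1}}(\lambda)=F_i^k(s_{k+1}).
\end{equation}

\begin{theorem}\label{th radial}
Assume \textup{(A)} or \textup{(B)}, and suppose that $N=1$ or that the coefficients are constant. The recursion \eqref{rec1}--\eqref{rec3} is well defined and stops after at most $m$ steps, with $s_1>s_2>\dots>0$. For $i\in J_k\setminus J_{k-1}$, let $W_i=\{|\xi|\le s_k\}$, and let $J(\xi)=\{i:\xi\in W_i\}$. Then \eqref{cv} holds.
\end{theorem}

With constant coefficients, only square roots are needed.

\begin{corollary}\label{cor hom}
Assume \textup{(A)} or \textup{(B)}, with constant coefficients, and write $g_i^k=g_i^{J_k}$. Then
$$
\sigma_i^k=\begin{cases}2\sqrt{d_ig_i^k}&\text{if }d_i(\lambda_i^k)^2\ge g_i^k,\\[2pt] d_i\lambda_i^k+g_i^k/\lambda_i^k&\text{otherwise,}\end{cases}
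$$
and
$$
\lambda_i^{k+1}=\frac{s_{k+1}}{2d_i}-\sqrt{\Big(\frac{s_{k+1}}{2d_i}-\lambda_i^k\Big)_+^2+\frac{g_i^k-g_i^{k+1}}{d_i}}.
$$
Under \textup{(B)}, $g_i^J=r_i/(1+\Lambda_J)$ with $\Lambda_J=\sum_{j\in J}\alpha_j/(1-\alpha_j)$.
\end{corollary}

For $m=2$ this is the pulled speed of \cite{GL,LLL1}. For more species, $\lambda_i^k$ keeps the memory of all the earlier fronts. Take for instance (B) with $d=1$, $\alpha_j=1/2$ and $(r_1,r_2,r_3)=(1,\frac89,\frac{18}{25})$. The three speeds are $2$, $5/3$ and about $1.14$. Linearizing at the invaded communities would give $2$, $4/3$ and about $0.98$.

The proof has three parts. Section \ref{sec stat} applies the bootstrap of \cite{DL} to the densities and identifies the states between the fronts. Section \ref{sec prelim} shows that inner bounds on the spreading sets yield upper bounds on the growth of each species, and that outer bounds yield lower bounds. Under (A), the help that a species gets from the decline of its competitors is nonlocal in space and time, so we use integral estimates there. Section \ref{sec conc} shows that each round of these two implications halves the gap between the inner and outer sets.

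\begin{remark}
We do not treat arbitrary competition matrices, and the following questions remain open.
\begin{itemize}
\item Do spreading speeds exist for $m\ge3$ when some fronts are pushed?
\item Does Theorem \ref{main th} hold under (B) in periodic media of dimension $N\ge2$?
\item How large can $\e_0$ be taken? Our proof does not give an explicit value.
\end{itemize}
\end{remark}

\section{Existence of stationary solutions}\label{sec stat}

We write $g_i(x,u)=r_i(x)-\sum_ja_{ij}(x)u_j$. An \emph{entire solution} is a bounded non-negative solution of \eqref{PDE} on $\R\times\R^N$. Under (A), the positive constants $c,C$ depend only on $m,N,\delta,M$, and $\e_0$ is decreased finitely many times in terms of them. Under (B) they may also depend on the $\alpha_j$. The symbols $O$ and $o$ carry no such uniformity.

\begin{theorem}\label{th stat}
Assume \textup{(A)} or \textup{(B)}, and let $J\subset\{1,\dots,m\}$. There is exactly one entire solution with $\inf u_j>0$ for $j\in J$ and $u_k\equiv0$ for $k\notin J$. It is stationary and periodic, and we call it $p^J$. Moreover:
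\begin{itemize}
\item under \textup{(A)}, for $j\in J$ we have $p_j^J\in[\frac1{2M^2},M^2]$, $\|p_j^J\|_{C^1}\le C$ and $|p_j^J-p_j^{\{j\}}|\le C\e$;
\item under \textup{(B)}, $g_i^J=r_i/(1+\Lambda_J)$, and every entire solution with $\inf u_j>0$ for all $j\in J$ satisfies $g_i(x,u)\le g_i^J$ for $i\notin J$.
\end{itemize}
\end{theorem}

\begin{proof}
The first two steps concern (A) and follow \cite{DL}.

\paragraph{Step 1: An order-reversing contraction.}
Let $f\in C^\delta_{per}$ with $0\le f\le\frac1{2M}$. The constants $\frac1{2M^2}$ and $M^2$ are a subsolution and a supersolution of
$$
-d_j\Delta p=p\,(r_j-f-a_{jj}p).
$$
There is thus a periodic solution $T_j(f)$ between them, with $C^1$ norm at most $C$. Let $p,\tilde p$ be such solutions for $f,\tilde f$. At a maximum point of $p/\tilde p$, the equations give $a_{jj}(p-\tilde p)\le\tilde f-f$. Hence $T_j$ is well defined, it reverses the order, and
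$$
\|T_j(f)-T_j(\tilde f)\|_\infty\le2M^5\|f-\tilde f\|_\infty.
$$
Consider the families $q=(q_j)_{j\in J}$ of periodic $C$-Lipschitz functions with values in $[0,M^2]$. For $\e$ small, the map
$$
\mc T(q)_j=T_j\Big(\e\sum_{k\in J\setminus\{j\}}b_{jk}q_k\Big)
$$
is an order-reversing contraction of this set for the uniform norm. Its fixed point $p^J$ is a stationary solution and obeys the stated bounds.

\paragraph{Step 2: The bootstrap.}
Let $u$ be an entire solution as in the statement. Comparison with $y'=y(M-y/M)$ gives $0\le u_j\le M^2$. We claim that, for $\ul q,\ol q$ in the set above,
\begin{equation}\label{boot}
\ul q\le u\le\ol q\quad\Longrightarrow\quad\mc T(\ol q)\le u\le\mc T(\ul q).
\end{equation}
Replace the competitors of species $j$ by $\ol q$. Then $u_j$ is a supersolution of a scalar logistic equation, of which $p=\mc T(\ol q)_j$ is a stationary solution. If $\vartheta'=\min(a_{jj}p)\,\vartheta(1-\vartheta)$, then $\vartheta(t)p$ is a subsolution of this equation when $\vartheta<1$, and a supersolution when $\vartheta>1$. We compare from time $-\tau$, starting with a fixed small value of $\vartheta$, and let $\tau\to+\infty$. This gives $u_j\ge p$. The other inequality is obtained in the same way. Iterating \eqref{boot} from $(\ul q,\ol q)=(0,M^2)$ yields $u=p^J$.

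\paragraph{Step 3: The regime (B).}
Let $S=\sum_j\alpha_ju_j$. Then $g_i(x,u)=r_i\big(1-S-(1-\alpha_i)u_i\big)$, and
\begin{equation}\label{eq S}
\partial_tS-d\Delta S=\sum_j\alpha_jr_ju_j\big(1-S-(1-\alpha_j)u_j\big)\le CS(1-S)_+-cS^2.
\end{equation}
Set $S^J=\Lambda_J/(1+\Lambda_J)$. The constants $p_j^J=(1-S^J)/(1-\alpha_j)$, $j\in J$, form a stationary solution for which $S=S^J$. This gives the formula for $g_i^J$.

Let $u$ be an entire solution with $\inf u_j>0$ for $j\in J$, and let $\ul S=\inf S$. By \eqref{eq S}, $\ul S<1$. Replacing $S$ by $\ul S$ in each equation, we get by comparison
\begin{equation}\label{uB}
(1-\alpha_j)u_j\le1-\ul S,\qquad j=1,\dots,m.
\end{equation}
By parabolic estimates, translates of $u$ by elements of $\R\times\Z^N$ converge to an entire solution for which $S$ attains the minimum $\ul S$. At that point the left-hand side of \eqref{eq S} is non-positive, while each term of the sum is non-negative by \eqref{uB}. Each component therefore vanishes there or saturates \eqref{uB}. If $J'\supset J$ is the set of those that do not vanish, we find $\ul S=\Lambda_{J'}(1-\ul S)$, that is, $\ul S=S^{J'}\ge S^J$.

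It follows that $g_i(x,u)\le g_i^J$ for $i\notin J$, and that $u_j\le p_j^J$ for $j\in J$. If the other components are zero, the inequality $S\ge S^J$ forces $u=p^J$.
\end{proof}

\begin{lemma}\label{lem nu}
There is $\nu>0$, equal to $\frac1{2M}$ under \textup{(A)}, such that the following hold.
\begin{itemize}
\item Every solution of the Cauchy problem satisfies $u_i\le2M^2$ and $g_i(x,u)\ge\nu-Mu_i$ for $t$ large.
\item We have $g_i^J\ge\nu$. If $J\subset J'$, then $H_i^{J'}\le H_i^J$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparison with the logistic equation gives the bound on $u_i$. Under (A), the two lower bounds follow as soon as $2mM^3\e\le\frac1{2M}$. If $J\subsetneq J'$ and $i\notin J'$, Theorem \ref{th stat} gives $g_i^J-g_i^{J'}\ge\e(\frac1{2M^3}-C\e)>0$. Under (B), \eqref{eq S} gives $\limsup_{t\to+\infty}\sup_xS\le C/(C+c)<1$, and $g_i^J$ is explicit.
\end{proof}

\section{Long-time behavior of the evolution system}

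Throughout this section, (A) or (B) holds.

\subsection{Definitions}

The superdifferential $D^+f(\xi)$ is the set of $\rho$ such that $f(\xi')\le f(\xi)+\rho\cdot(\xi'-\xi)+o(|\xi'-\xi|)$. The subdifferential $D^-f(\xi)$ is defined by the reverse inequality.

Let $\ul w_i,\ol w_i$, for $i=1,\dots,m$, be locally bounded functions, respectively lower and upper semicontinuous, such that
\begin{equation}\label{order}
\max\{L_i,0\}\le\ul w_i\le\ol w_i.
\end{equation}
They define open \emph{inner sets} and closed \emph{outer sets},
$$
\ul W_i=\inte\{\ol w_i=0\}\ \subset\ \ol W_i=\{\ul w_i=0\}.
$$
We let $\ul J(\xi)=\{j:\xi\in\ul W_j\}$ and $\ol J(\xi)=\{j:\xi\in\ol W_j\}$. These are the species that are certainly present, and possibly present, at the velocity $\xi$. By \eqref{Hbounds}, $L_i(\xi)\ge\frac{|\xi|^2}{4M}-M$, so that $\ol W_i\subset\{|\xi|\le2M\}$.

\begin{definition}\label{def bracket}
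The pair $(\ul w,\ol w)$ is a \emph{bracket} if, for all $i$ and $\xi$,
\begin{align}
\ul w_i(\xi)&\ge\xi\cdot\rho-H_i^{\ul J(\xi)}(\rho)&&\text{whenever }\rho\in D^-\ul w_i(\xi),\label{super}\\
\ol w_i(\xi)&\le\xi\cdot\rho-H_i^{\ol J(\xi)}(\rho)&&\text{whenever }\rho\in D^+\ol w_i(\xi)\text{ and }\ol w_i(\xi)>0.\label{sub}
\end{align}
A continuous $w$ is a \emph{solution} of \eqref{HJ} if $(w,w)$ is a bracket.
\end{definition}

By \eqref{Hbounds} and Lemma \ref{lem nu}, \eqref{sub} implies the weaker property
\begin{equation}\label{sub0}
d_i|\rho|^2+\nu\le\xi\cdot\rho\qquad\text{whenever }\rho\in D^+\ol w_i(\xi)\text{ and }\ol w_i(\xi)>0.
\end{equation}

As in \cite{LLL1,LLL2}, we attach to a solution $u$ of \eqref{PDE} the half-relaxed limits
\begin{equation}\label{relaxed}
\ul w_i(\xi)=\liminf_{t\to+\infty,\ x/t\to\xi}\frac{-\log u_i(t,x)}t,\qquad
\ol w_i(\xi)=\limsup_{t\to+\infty,\ x/t\to\xi}\frac{-\log u_i(t,x)}t.
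\end{equation}
The function $u_i$ is bounded, and the comparison principle gives
\begin{equation}\label{expo}
u_i(t,x)=O\big(e^{H_i^\emptyset(\rho)t-\rho\cdot x}\big),\qquad\text{locally uniformly in }\rho.
\end{equation}
Hence \eqref{order} holds. Also, $u_i$ solves a heat equation with a bounded potential. The Harnack inequality \cite{AS} provides $K>0$ such that
\begin{equation}\label{harnack}
u_i(s,y)\le u_i(t,x)\exp\Big(K\Big(1+t-s+\frac{|x-y|^2}{t-s}\Big)\Big),\qquad1\le s<t.
\end{equation}
Taking $(s,y)=(1,0)$, we see that $\log u_i=O(t)$ when $x/t$ is bounded. So $\ol w_i$ is locally bounded.

We shall use two changes of unknown. First, fix $i$, $g$ and $\rho$, let $H=H[d_i,g]$, and set
\begin{equation}\label{def phi}
\varphi=u_i\,e^{\rho\cdot x-H(\rho)t}/\psi_\rho,\qquad V=g_i(x,u)-g.
\end{equation}
Let $\pi=\psi_\rho\psi_{-\rho}$, normalized to have mean $1$, and
$$
B=d_i\big(\psi_{-\rho}\nabla\psi_\rho-\psi_\rho\nabla\psi_{-\rho}-2\rho\pi\big).
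$$
A direct computation from \eqref{eigen} gives
\begin{equation}\label{eq phi}
\pi\,\partial_t\varphi=\dv(d_i\pi\nabla\varphi)+B\cdot\nabla\varphi+\pi V\varphi,\qquad\dv B=0.
\end{equation}
If $g=g_i^J$ and $|\rho|\le2M^2$, elliptic estimates give $c\le\pi\le C$ and $|\nabla\pi|+|B|\le C$.

Second, fix $J$, write $p=p^J$, and let $z_j=u_j/p_j-1$ for $j\in J$. Under (A),
\begin{equation}\label{eq z}
p_j^2\,\partial_tz_j=d_j\dv(p_j^2\nabla z_j)-p_ju_j\Big(a_{jj}p_jz_j+\e\sum_{k\in J\setminus\{j\}}b_{jk}p_kz_k+\e\sum_{k\notin J}b_{jk}u_k\Big).
\end{equation}
If in addition $i\notin J$ and $g=g_i^J$, then
\begin{equation}\label{eq V}
V=-\e\sum_{j\in J}b_{ij}p_jz_j-\sum_{k\notin J}a_{ik}u_k.
\end{equation}

\subsection{Preliminary results}\label{sec prelim}

In the next three lemmas, $\ul w$ and $\ol w$ are given by \eqref{relaxed}.

\begin{lemma}\label{lem plateau}
Let $t\to+\infty$ and $x/t\to\xi$.
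\begin{itemize}
\item If $j\in\ul J(\xi)$, then $\liminf u_j(t,x)\ge\nu/M$.
\item If $\ul J(\xi)=\ol J(\xi)=J$, then $u(t,x)-p^J(x)\to0$.
\item Under \textup{(B)}, if $J\subset\ul J(\xi)$ and $i\notin J$, then $\limsup\,\big(g_i(x,u)-g_i^J(x)\big)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
The first point is an argument of \cite{ES}. Take $t_n\to+\infty$ and $\xi_n=x_n/t_n\to\xi$. The functions $v_n(s,y)=-t_n^{-1}\log u_j(t_ns,t_ny)$ tend to $0$ uniformly on a compact neighborhood of $(1,\xi)$, and they solve
$$
\partial_sv_n-\frac{d_j}{t_n}\Delta v_n+d_j|\nabla v_n|^2+g_j=0.
$$
Let $(s_n,y_n)$ maximize $v_n-|s-1|^2-|y-\xi_n|^2$ on this neighborhood. Then $(s_n,y_n)\to(1,\xi)$, and the equation gives $g_j\le o(1)$ at this point. By Lemma \ref{lem nu}, $u_j(t_ns_n,t_ny_n)\ge\nu/M-o(1)$. Since $v_n(1,\xi_n)\le v_n(s_n,y_n)$, the same bound holds for $u_j(t_n,x_n)$.

Now take $k_n\in\Z^N$ with $x_n-k_n$ bounded. A subsequence of $u(t_n+\cdot,k_n+\cdot)$ converges locally uniformly to an entire solution. Its components in $\ul J(\xi)$ are everywhere at least $\nu/M$, by the first point, and those outside $\ol J(\xi)$ are zero. The other two points follow from Theorem \ref{th stat}.
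\end{proof}

The next lemma bounds the growth of a species from above, knowing only that the community $J$ is present. Other species may be invading $J$, with fronts of unknown position and shape. In particular, the lemma rules out pushed fronts.

\begin{lemma}\label{lem super}
Property \eqref{super} holds.
\end{lemma}

\begin{proof}
Let $\rho\in D^-\ul w_i(\xi_0)$ and $J=\ul J(\xi_0)$. If $i\in J$, then $\rho=0$ and the claim is clear. If $J=\emptyset$, it follows from $\ul w_i\ge L_i$. Otherwise $|\xi_0|\le2M$, and \eqref{Hbounds} gives the claim when $|\rho|\ge2M^2$.

We may thus assume that $i\notin J$, $|\xi_0|\le2M$ and $|\rho|\le2M^2$. Define $\varphi$ by \eqref{def phi} with $g=g_i^J$. We work at large times in a cone $\mc K=\{|x-t\xi_0|\le ht\}$, where $h\in(0,1)$ is so small that $\{|\xi-\xi_0|\le h\}\subset\ul W_j$ for all $j\in J$.

\paragraph{Step 1: A local energy inequality.}
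Let $\eta\in(0,1)$. We construct a weight $\Omega\in[c,C]$, a function $D\ge0$ and a vector field $X$ such that, in $\mc K$ and for $t$ large,
\begin{equation}\label{energy}
\partial_t(\Omega\varphi^2)\le\dv X-cD^2+C\eta\varphi^2,\qquad|X|\le C\varphi(\varphi+D).
\end{equation}
The constants do not depend on $\eta$ or $h$. By \eqref{eq phi},
\begin{equation}\label{en1}
\partial_t(\pi\varphi^2)=\dv\big(d_i\pi\nabla\varphi^2+B\varphi^2\big)-2d_i\pi|\nabla\varphi|^2+2\pi V\varphi^2.
\end{equation}
Under (B), Lemma \ref{lem plateau} gives $V\le\eta$ for $t$ large, so we can take $\Omega=\pi$ and $D=|\nabla\varphi|$.

Under (A), write $U=\sum_{k\notin J}u_k$, $|z|=\sum_{j\in J}|z_j|$ and $|\nabla z|^2=\sum_{j\in J}|\nabla z_j|^2$. We have $|z|\le C$, and \eqref{eq V} gives
\begin{equation}\label{Vup}
2\pi V\le-c\,\e U+C\e|z|.
\end{equation}
To absorb the last term, we add the deviation of the residents to the weight. Let
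$$
\Phi(s)=\sqrt{s^2+\eta^2}-\eta+s^2,\qquad Q=\sum_{j\in J}p_j^2\Phi(z_j),\qquad Y=\sum_{j\in J}d_jp_j^2\nabla\Phi(z_j).
$$
On the range of $z_j$ we have $0\le\Phi(s)\le C|s|$, $|\Phi'|\le C$, $\Phi''\ge2$ and $s\Phi'(s)\ge(|s|-\eta)_+$. Lemma \ref{lem plateau} gives $u_j\ge\frac\nu{2M}$ in $\mc K$ for $j\in J$ and $t$ large. Multiplying \eqref{eq z} by $\Phi'(z_j)$ and summing over $j$, we find
$$
\partial_tQ\le\dv Y-c|\nabla z|^2-c|z|+C\e(|z|+U)+C\eta.
$$
By \eqref{eq phi} and \eqref{Vup}, we also have $\partial_t\varphi\le d_i\Delta\varphi+C|\nabla\varphi|+C\e\varphi$. Moreover, $Q\le C|z|$ and $|Y|+|\nabla Q|\le C(|z|+|\nabla z|)$. Therefore
\begin{align*}
\partial_t(Q\varphi^2)\le{}&\dv\big(\varphi^2Y+d_iQ\nabla\varphi^2\big)+C\varphi|\nabla\varphi|\big(|z|+|\nabla z|\big)\\
&+\varphi^2\big(-c|\nabla z|^2-c|z|+C\e(|z|+U)+C\eta\big).
\end{align*}
We apply Young's inequality, use $|z|^2\le C|z|$, and take $\e$ small. With new constants,
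\begin{equation}\label{en2}
\partial_t(Q\varphi^2)\le\dv\big(\varphi^2Y+d_iQ\nabla\varphi^2\big)+C|\nabla\varphi|^2+\varphi^2\big(-c|\nabla z|^2-c|z|+C\e U+C\eta\big).
\end{equation}
Add $\theta$ times \eqref{en2} to \eqref{en1}. We first fix $\theta>0$, independently of $\e$, so small that $\theta C|\nabla\varphi|^2$ and $\theta C\e U\varphi^2$ are absorbed by half of the negative terms in \eqref{en1} and \eqref{Vup}. For $\e$ small, the term $-\theta c|z|\varphi^2$ then absorbs the positive term in \eqref{Vup}. This proves \eqref{energy} with $\Omega=\pi+\theta Q$ and $D^2=|\nabla\varphi|^2+\varphi^2|\nabla z|^2$.

\paragraph{Step 2: Localization.}
Let
$$
\Gamma(\xi)=\xi\cdot\rho-H_i^J(\rho)-\ul w_i(\xi)=\limsup_{t\to+\infty,\ x/t\to\xi}\tfrac1t\log\varphi(t,x).
$$
Suppose by contradiction that $\gamma=\Gamma(\xi_0)>0$. Fix $\beta\in(0,1)$. Since $\Gamma(\xi)\le\gamma+o(|\xi-\xi_0|)$, we can choose $h$ so small that $\varphi^2\le e^{(2\gamma+\beta h)t}$ in $\mc K$ for $t$ large. The Lipschitz function
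$$
\chi(t,x)=\big(e^{-\beta|x-t\xi_0|}-e^{-\beta ht}\big)_+
$$
is supported in $\mc K$, where $|\partial_t\chi|+|\nabla\chi|\le C\beta(\chi+e^{-\beta ht})$. Let $E(t)=\int\chi^2\Omega\varphi^2\,dx$. By \eqref{energy} and Young's inequality,
\begin{align*}
E'&\le C\eta E+C\int\big(\chi|\partial_t\chi|+\chi|\nabla\chi|+|\nabla\chi|^2\big)\varphi^2\\
&\le C(\eta+\beta)E+Ct^Ne^{(2\gamma-\beta h)t}.
\end{align*}
We take $\eta$ and $\beta$ such that $C(\eta+\beta)\le\gamma$. Then $\limsup_{t\to+\infty}\frac1t\log E(t)<2\gamma$.

Interior parabolic estimates bound $\varphi(t,x)^2$ by a constant times the integral of $\varphi^2$ over $(t-1,t)\times\{|y-x|<1\}$. When $x/t\to\xi_0$, we have $\chi\ge e^{-o(t)}$ on this cylinder. Hence $2\Gamma(\xi_0)\le\limsup\frac1t\log E(t)<2\gamma$, which is absurd.
\end{proof}

We now bound the growth from below, knowing only which species are absent.

\begin{lemma}\label{lem sub}
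Property \eqref{sub0} holds. Property \eqref{sub} holds at every $\xi$ such that $\ul J(\xi)=\ol J(\xi)$. Under \textup{(A)}, it holds at every $\xi$.
\end{lemma}

\begin{proof}
Let $\ol w_i(\xi_0)>0$, $\rho\in D^+\ol w_i(\xi_0)$ and $J=\ol J(\xi_0)\setminus\{i\}$. Take a sequence $(t_n,x_n)$ that realizes the upper limit $\ol w_i(\xi_0)$. Let $g\in C^\delta_{per}$, to be chosen later, define $\varphi$ by \eqref{def phi}, and set $\ell=\log\varphi$.

\paragraph{Step 1: Averaging along a tube.}
Let $\ol B$ be the mean of $B$, and let $\tau_n=t_n^{2/3}$. Fix a smooth function $\zeta$, supported in the unit ball, with $\int\zeta^2=1$. For small $h>0$, define
$$
\omega(t,x)=\tau_n^{-N}\zeta^2\Big(\frac{x-x_n-(t_n-t)\ol B}{\tau_n}\Big),\qquad(1-h)t_n\le t\le t_n-\tau_n.
$$
Double integrals are taken over this time interval and over $\R^N$. On the support of $\omega$, \eqref{harnack} gives
\begin{equation}\label{tube}
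u_i(t,x)\le e^{O(t_n-t)}u_i(t_n,x_n).
\end{equation}
Hence, for $h$ small, $u_i\to0$ uniformly on this support as $n\to+\infty$. The same holds for every $u_k$ with $k\notin\ol J(\xi_0)$, because $\ul w_k$ is positive near $\xi_0$.

We claim that
\begin{equation}\label{claim}
\iint\pi\omega V\ge-o(t_n)\ \text{ for all small }h\quad\Longrightarrow\quad\ol w_i(\xi_0)\le\xi_0\cdot\rho-H[d_i,g](\rho).
\end{equation}
Since $\partial_t\omega=\ol B\cdot\nabla\omega$, equation \eqref{eq phi} gives
$$
\frac d{dt}\int\pi\omega\ell=\int\Big(\ell\,(\pi\ol B-B)\cdot\nabla\omega-d_i\pi\nabla\ell\cdot\nabla\omega+d_i\pi\omega|\nabla\ell|^2+\pi\omega V\Big).
$$
Each component of $\pi\ol B-B$ has zero mean, so it is the divergence of a bounded periodic field. After an integration by parts, the first two terms are therefore
$$
O\Big(\int|\nabla\ell|\,|\nabla\omega|+\int|\ell|\,|D^2\omega|\Big).
$$
We have $\ell=O(t_n)$, and both $\int|\nabla\omega|^2/\omega$ and $\int|D^2\omega|$ are $O(\tau_n^{-2})$. By Young's inequality,
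$$
\frac d{dt}\int\pi\omega\ell\ge\int\pi\omega V-O(t_n^{-1/3}).
$$
Let
$$
\Gamma(\xi)=\xi\cdot\rho-H[d_i,g](\rho)-\ol w_i(\xi)=\liminf_{t\to+\infty,\ x/t\to\xi}\ell(t,x)/t,
$$
and note that $\int\pi\omega\to1$. At the final time, \eqref{tube} gives $\int\pi\omega\ell\le t_n\Gamma(\xi_0)+o(t_n)$. At the initial time, $\int\pi\omega\ell\ge(1-h)t_n\Gamma(\xi_h)-o(t_n)$, where $\xi_h=(\xi_0+h\ol B)/(1-h)$. Under the hypothesis of \eqref{claim}, we obtain
$$
\Gamma(\xi_0)\ge(1-h)\Gamma(\xi_h)\ge(1-h)\Gamma(\xi_0)-o(h),
$$
the last inequality because $\rho\in D^+\ol w_i(\xi_0)$. Dividing by $h$ and letting $h\to0$ gives $\Gamma(\xi_0)\ge0$, which proves \eqref{claim}.

\paragraph{Step 2: Two pointwise cases.}
Take $g\equiv\nu$. By Lemma \ref{lem nu}, $V\ge-o(1)$ on the support of $\omega$, and \eqref{claim} gives \eqref{sub0}. In particular, $|\rho|\le M|\xi_0|$.

From now on $g=g_i^J$. If $J=\emptyset$, then $V\to0$ on the support of $\omega$. The same is true if $\ul J(\xi_0)=\ol J(\xi_0)$: both sets are then equal to $J$ near $\xi_0$, and Lemma \ref{lem plateau} applies. In these two cases \eqref{sub} follows from \eqref{claim}.

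\paragraph{Step 3: The general case under (A).}
We may assume $J\ne\emptyset$. Then $|\xi_0|\le2M$ and $|\rho|\le2M^2$, so that $c\le\pi\le C$. Let $z^\pm=\sum_{j\in J}z_j^\pm$ be the sums of the positive and of the negative parts. By \eqref{eq V},
$$
\pi V\ge\e\,(c\,z^--Cz^+)-o(1)
$$
on the support of $\omega$. Where $z_j>0$ we have $u_j\ge p_j\ge c$. Kato's inequality applied to \eqref{eq z} thus gives, in the sense of distributions,
$$
p_j^2\,\partial_tz_j^+\le d_j\dv(p_j^2\nabla z_j^+)-c\,z_j^++C\e z^-.
$$
We test this against $\omega$ and move all the derivatives onto $\omega$. Their integrals in $x$ are $O(\tau_n^{-1})$, and $z_j$ is bounded. Hence
$$
\iint\omega z^+\le C\e\iint\omega z^-+o(t_n).
$$
For $\e$ small, this yields $\iint\pi\omega V\ge-o(t_n)$, and \eqref{claim} gives \eqref{sub}.
\end{proof}

The last lemma of this section is purely geometric.

\begin{lemma}\label{lem star}
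Let $\ol w_i\ge0$ be locally bounded and upper semicontinuous, and suppose that it satisfies \eqref{sub0}. Then $\ol w_i$ is locally Lipschitz, vanishes near $0$, and is non-decreasing along the rays issued from $0$. Moreover, $s\{\ol w_i=0\}\subset\ul W_i$ for $0\le s<1$.
\end{lemma}

\begin{proof}
Every $\rho\in D^+\ol w_i(\xi)$ satisfies $|\rho|\le M|\xi|$. This is \eqref{sub0} if $\ol w_i(\xi)>0$, and otherwise $\rho=0$. On a ball, consider $\xi'\mapsto\ol w_i(\xi')-K|\xi'-\xi|$, with $\xi$ in the concentric ball of half the radius. For $K$ large its maximum can only be attained at $\xi'=\xi$. So $\ol w_i$ is locally Lipschitz.

Let $|y|<2\sqrt{d_i\nu}$. Since $y\cdot\rho<d_i|\rho|^2+\nu$ for all $\rho$, \eqref{sub0} shows that $\ol w_i$ vanishes almost everywhere, hence everywhere, in the ball of such $y$. It also gives $(\xi-y)\cdot\nabla\ol w_i\ge0$ for almost every $\xi\in\R^N$. Thus $\ol w_i$ is non-decreasing along the rays issued from each such $y$. If $\ol w_i(\xi)=0$, it follows that $\ol w_i$ vanishes at all the points $s\xi+(1-s)y$, and these form a neighborhood of $s\xi$.
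\end{proof}

\subsection{Conclusion}\label{sec conc}

The next proposition is the bootstrap on the spreading sets. We measure the gap between the inner and outer sets by a dilation factor $\kappa$. The dilation also carries the comparison across the discontinuities of the Hamiltonians.

\begin{prop}\label{prop conc}
Assume \textup{(A)}. Every bracket satisfies $\ul w=\ol w$.
\end{prop}

\begin{proof}
Fix $i$ and write $L=L_i$. We have $H_i^\emptyset-C\e\le H_i^J\le H_i^\emptyset$. All the points $\xi$ and gradients $\rho$ below stay in balls of radius $C$, on which the Hessians of $L$ and of the $H_i^J$ lie between $c$ and $C$. By interpolation, $|\nabla H_i^J-\nabla H_i^\emptyset|\le C\sqrt\e$ there. Finally, $L$ is even and convex, with $L(0)\le-1/M$.

\paragraph{Step 1: First bounds.}
By Lemma \ref{lem star}, $\ol w_i$ is locally Lipschitz. Using \eqref{sub} at its points of differentiability, we get
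\begin{equation}\label{first}
\ol w_i\le\max\{L+C\e,0\}.
\end{equation}
On the open set where all the $L_j$ are positive, $\ol J=\emptyset$, and the same argument gives $\ul w_i=\ol w_i=L$. This set contains $\{|\xi|>2M\}$.

Let $|\xi|\le6M$, $\ol w_i(\xi)>0$ and $\rho\in D^+\ol w_i(\xi)$. Then \eqref{order} and \eqref{sub} give $L(\xi)-\xi\cdot\rho+H_i^\emptyset(\rho)\le C\e$. As a function of $\rho$, the left-hand side is uniformly convex, with minimum $0$ at $\nabla L(\xi)$. Therefore
\begin{equation}\label{grad}
|\rho-\nabla L(\xi)|\le C\sqrt\e.
\end{equation}

We say that $\kappa\in(1,1+\sqrt\e\,]$ is \emph{admissible} if $\ol W_j\subset\kappa\,\ul W_j$ for all $j$. If $L_j(\xi)\le0$, convexity gives $L_j(\xi/\kappa)\le-(1-1/\kappa)/M$. By \eqref{order} and \eqref{first}, $\kappa=1+\sqrt\e$ is admissible when $\e$ is small.

\paragraph{Step 2: From the sets to the functions.}
Let $\kappa$ be admissible and let $G(\xi)=L(\kappa\xi)-L(\xi)\ge0$. We prove that
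\begin{equation}\label{compare}
\mu:=\max_{\xi\in\R^N}\big(\ol w_i(\kappa\xi)-G(\xi)-\ul w_i(\xi)\big)\le C\sqrt\e\,(\kappa-1).
\end{equation}
The function being maximized is upper semicontinuous and vanishes for $|\xi|>2M$. Suppose that $\mu>0$. Following the doubling of variables of \cite{CIL}, let $(\xi_n,\xi_n')$ maximize
$$
\ol w_i(\kappa\xi)-G(\xi)-\ul w_i(\xi')-\tfrac n2|\xi-\xi'|^2
$$
over $|\xi|,|\xi'|\le3M$. Along a subsequence, both points converge to a point $\xi_0$ where $\mu$ is attained, so $|\xi_0|\le2M$. For $n$ large,
$$
q_n:=n(\xi_n-\xi_n')\in D^-\ul w_i(\xi_n'),\qquad\rho_n:=\frac{q_n+\nabla G(\xi_n)}\kappa\in D^+\ol w_i(\kappa\xi_n),
$$
and $\ol w_i(\kappa\xi_n)-\ul w_i(\xi_n')\ge\mu+G(\xi_n)>0$.

Let $J=\ul J(\xi_0)$. The outer sets are closed, the inner sets are open, and $\kappa$ is admissible. Hence, for $n$ large,
$$
\ol J(\kappa\xi_n)\subset\ol J(\kappa\xi_0)\subset J\subset\ul J(\xi_n').
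$$
By Lemma \ref{lem nu}, \eqref{sub} at $\kappa\xi_n$ and \eqref{super} at $\xi_n'$ both hold with the same Hamiltonian $H=H_i^J$. By \eqref{grad}, we may assume that $\rho_n\to\rho$ and $q_n\to q$. Subtracting the two inequalities and using the convexity of $H$, we find
\begin{align}
\mu+G(\xi_0)&\le\kappa\xi_0\cdot\rho-H(\rho)-\xi_0\cdot q+H(q)\notag\\
&\le(\kappa-1)\,\xi_0\cdot\rho+\big(\nabla H(q)-\xi_0\big)\cdot(q-\rho).\label{subtract}
\end{align}
Now $q-\nabla L(\xi_0)=\kappa\big(\rho-\nabla L(\kappa\xi_0)\big)$. Together with \eqref{grad} and $\kappa-1\le\sqrt\e$, this gives
$$
|q-\rho|\le C(\kappa-1),\qquad|q-\nabla L(\xi_0)|+|\rho-\nabla L(\xi_0)|\le C\sqrt\e.
$$
Since $\nabla H_i^\emptyset(\nabla L(\xi_0))=\xi_0$, we also have $|\nabla H(q)-\xi_0|\le C\sqrt\e$. Finally, $G(\xi_0)\ge(\kappa-1)\,\xi_0\cdot\nabla L(\xi_0)$ by convexity. Inserting these bounds in \eqref{subtract} gives \eqref{compare}.

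\paragraph{Step 3: From the functions to the sets.}
Let $\kappa$ be admissible, $\xi\in\ol W_i$ and $s=1-\frac{\kappa-1}4$. Suppose that $\ol w_i(s\xi)>0$. By Lemma \ref{lem star}, $\ol w_i$ is positive near the segment from $s\xi$ to $\kappa\xi$. By \eqref{grad}, $\ol w_i-L$ is $C\sqrt\e$-Lipschitz on this segment. Using \eqref{compare} and $\ul w_i(\xi)=0$, we get
\begin{align*}
\ol w_i(s\xi)&\le L(s\xi)+\ol w_i(\kappa\xi)-L(\kappa\xi)+C\sqrt\e\,(\kappa-1)\\
&\le L(s\xi)-L(\xi)+C\sqrt\e\,(\kappa-1).
\end{align*}
On the other hand, \eqref{first} gives $L(s\xi)\ge-C\e$. By convexity,
$$
L(\xi)-L(s\xi)\ge\frac{1-s}s\big(L(s\xi)-L(0)\big)\ge\frac{\kappa-1}{8M}.
$$
For $\e$ small, independently of $\kappa$, this leads to $\ol w_i(s\xi)<0$, a contradiction.

Therefore $s\,\ol W_i\subset\{\ol w_i=0\}$ for all $i$. The number $\kappa'=1+\frac{\kappa-1}2$ satisfies $\kappa's>1$, so it is admissible by Lemma \ref{lem star}.

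\paragraph{Step 4: Iteration.}
By induction, $1+2^{-n}\sqrt\e$ is admissible for all $n$. We let $n\to+\infty$ in \eqref{compare}. Since $\ol w_i$ is continuous, we obtain $\ol w_i\le\ul w_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main th}]
By Lemmas \ref{lem super} and \ref{lem sub}, the limits \eqref{relaxed} form a bracket. By Proposition \ref{prop conc} they coincide. Their common value $w$ solves \eqref{HJ}, and \eqref{cv log} holds.

Let $\tilde w$ be another solution. The pair $(\min\{w,\tilde w\},\max\{w,\tilde w\})$, taken componentwise, has smaller inner sets and larger outer sets than $w$ and $\tilde w$. Since $H_i^J$ is non-increasing in $J$, this pair is a bracket. Hence $\tilde w=w$.

By Lemma \ref{lem star}, the compact set $W_i$ is a neighborhood of $0$, and $sW_i\subset\inte W_i$ for $0\le s<1$. It is thus star-shaped, with a positive continuous radial function $c_i^\star$.

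If $\xi\notin\Sigma$, then $\ul J=\ol J=J(\xi)$ near $\xi$. Lemma \ref{lem plateau} and compactness give \eqref{cv} in the region $|x|\le3Mt$. In the remaining region, \eqref{expo} with $\rho=x/|x|$ gives $u_i=O(e^{-Mt})$.
\end{proof}

When the Hamiltonians are radial, the same alternation closes exactly, one front at a time, and no smallness is needed for it.

\begin{proof}[Proof of Theorem \ref{th radial}]
We first check the recursion. The quantity $F_i^k(s)$ has the sign of $s-\sigma_i^k$, and $\sigma_i^k>0$. For $i\notin J_{k+1}$, the right-hand side of \eqref{rec3} is therefore positive. The left-hand side is negative at $\lambda=0$, and its maximum is at least $F_i^k(s_{k+1})$ because $H_i^{J_{k+1}}\le H_i^{J_k}$. So $\lambda_i^{k+1}$ exists. Since it is the smallest root,
\begin{equation}\label{match}
F_i^{k+1}(s_{k+1})=F_i^k(s_{k+1})>0.
\end{equation}
In particular $s_{k+2}<s_{k+1}$.

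Let $\ul w,\ol w$ be given by \eqref{relaxed}, and set $s_0=+\infty$. We prove by induction on $k$ that
\begin{equation}\label{induction}
\ul w_i(\xi)=\ol w_i(\xi)=F_i^k(|\xi|)\qquad\text{for }i\notin J_k,\ s_{k+1}\le|\xi|\le s_k.
\end{equation}
For $k=0$ we have $F_i^0(|\xi|)=L_i(\xi)\le\ul w_i(\xi)$. Thus $\ul J=\ol J=\emptyset$ for $|\xi|>s_1$, and Lemma \ref{lem sub} gives $\ol w_i\le L_i$ almost everywhere there. Since $\ol w_i$ is continuous by Lemma \ref{lem star}, \eqref{induction} follows.

Let $k\ge1$ and assume \eqref{induction} at the previous ranks. Each $\ol w_j$ with $j\in J_k$ vanishes on a sphere of radius at least $s_k$. By Lemma \ref{lem star}, $\ul J\supset J_k$ in the ball $\{|\xi|<s_k\}$. Fix $i\notin J_k$, and write $H=H_i^{J_k}$ and $F=F_i^k$. By \eqref{match}, $\ul w_i=\ol w_i=F(s_k)$ on the sphere $\{|\xi|=s_k\}$.

For $|\rho|\le\lambda_i^k$, consider the minimum of $\ul w_i(\xi)-\xi\cdot\rho+H(\rho)$ over the closed ball. If it is attained on the sphere, it is non-negative by the definition of $F$. If it is attained inside, it is non-negative by \eqref{super}, since $\ul J\supset J_k$. Taking the supremum over $\rho$, we get $\ul w_i\ge F(|\xi|)$ in the ball.

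This holds for all $i\notin J_k$. Therefore $\ul J=\ol J=J_k$ in the annulus $\{s_{k+1}<|\xi|<s_k\}$, and Lemma \ref{lem sub} applies there. Let $\lambda$ be the radial derivative of $\ol w_i$ at a point of differentiability, and $s=|\xi|$. Since $H$ is non-decreasing in $|\rho|$,
$$
0<F(s)\le\ol w_i(\xi)\le\lambda s-H(|\lambda|).
$$
So $\lambda>0$. The supremum defining $F(s)$ is attained only at $F'(s)$, by strict concavity, and this forces $\lambda\ge F'(s)$. Hence $\ol w_i-F(|\xi|)$ is radially non-decreasing in the annulus. It vanishes on the outer sphere, so it is non-positive. This proves \eqref{induction}.

By \eqref{induction} and Lemma \ref{lem star}, $\ul w_i=\ol w_i$ everywhere, and the zero set of this function is $W_i$. The convergence \eqref{cv} follows as in the proof of Theorem \ref{main th}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor hom}]
By uniqueness, $p^J$ is constant, so $H_i^J(\lambda)=d_i\lambda^2+g_i^J$. This gives the formula for $\sigma_i^k$, as well as
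$$
F_i^k(s)=\frac{s^2}{4d_i}-d_i\Big(\frac s{2d_i}-\lambda_i^k\Big)_+^2-g_i^k.
$$
Then \eqref{rec3} is a quadratic equation, whose smaller root is the stated value of $\lambda_i^{k+1}$. The formula for $g_i^J$ under (B) is in Theorem \ref{th stat}.
\end{proof}

\end{document}
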